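\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OV}{\mathrm{OV}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Req}{\mathcal{R}^{=}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cond}[theorem]{Condition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}

\title{Stable Cores for Persistent Homology in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
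Obayashi proved that a stable volume is the part of an optimal volume that survives small noise. His theorem concerns the $(n-1)$th persistent homology in $\R^n$ with $\Z/2\Z$ coefficients, and the noise must obey an order condition. This paper determines the effect of noise without these assumptions. For every finite complex, degree, and field, we find the exact affine hull of the persistent volumes that continue a given birth-death pair under noise. Their common part, which we call the stable core, is obtained for all noise bandwidths by one Gaussian elimination. In codimension one, we find the exact bandwidth up to which the order condition can be dropped, answering a question of Obayashi. We also show that deciding membership in the common part of the unweighted optimal volumes is $\Pi_2^p$-complete in degree one.
\end{abstract}

\section{Introduction}\label{sec:intro}

Persistent homology (PH) \cite{elz,zc} summarizes a filtered space by a diagram of birth-death pairs. The diagram is stable under noise \cite{ceh}, but the chains used to locate a pair in the data are not. It is therefore important to know which part of such a chain can be trusted.

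\subsection{Optimal volumes and stable volumes}

Let $r$ be a filtration of a simplicial complex $X$ with level function $\hat r$. Let $(b,d)$ be a pair in its $k$th diagram, with death simplex $\omega_0$. A \emph{persistent volume} of the pair is a $(k+1)$-chain that is completed at the death and whose boundary is completed at the birth. One with the fewest simplices is an \emph{optimal volume} \cite{voc,schweinhart}.

Obayashi \cite{sv} defined the \emph{stable volume} $\SV_\epsilon$ by the same minimization, with the boundary allowed to appear at any time before $b+\epsilon$. His main theorem is
\begin{equation}\label{eq:obayashi}
  \SV_\epsilon=\bigcap_{q\in\mathcal{R}_\epsilon}\OV(q,\omega_0).
\end{equation}
Here $X$ triangulates a convex subset of $\R^n$, $k=n-1$, and the field is $\Z/2\Z$. The set $\OV(q,\omega_0)$ is the optimal volume with death simplex $\omega_0$ in the filtration $q$. The family $\mathcal{R}_\epsilon$ consists of the filtrations with $\|\hat q-\hat r\|_\infty<\epsilon/2$ that satisfy the \emph{order condition}: all predecessors of $\omega_0$ in $r$ are also its predecessors in $q$.

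\subsection{Problems left open}

The discussion in \cite{sv} points out three limitations of \eqref{eq:obayashi}.
\begin{itemize}
\item It does not extend to other degrees. In particular, it says nothing about loops in $\R^3$.
\item Actual noise need not satisfy the order condition. Obayashi expected the condition to be unnecessary for volumes that are ``large in some sense'' and left the precise meaning open.
\item The complex is fixed, whereas a Delaunay triangulation can change when the points move.
\end{itemize}

\subsection{Previous research}

Bendich, Bubenik, and Wagner \cite{bbw} stabilize representatives by averaging over random perturbations. Franc and Virk \cite{fv} give sufficient conditions for a death simplex to stay fixed under noise; we allow it to change. Weighill and Zhou \cite{wz} replace birth and death simplices by cochains defined on $\epsilon$-windows, without claiming a stability theorem.

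For a single filtration, Basu and Cox \cite{bc} introduced the \emph{essential simplices} of a bar, which lie in all of its representative cycles. Testing membership in this set is treated in \cite{bgp}. Our stable core is an analogue for volumes, taken over a whole ball of filtrations.

In codimension one, representatives are described by the dual graph \cite{schweinhart,voc,dhm,lr,hnz}, and the problem becomes one about peaks of a function. In that language, the upper parts of the basins of prominent peaks are known to be stable \cite{cgos}, and exchanging two nearly equal peaks is a known source of instability \cite{btl}. For general complexes, Hou, Nayyeri, and Zhang \cite{hnz} proved that computing one optimal volume is NP-hard. To our knowledge, \eqref{eq:obayashi} has remained the only exact description of the part of a volume that survives noise.

\subsection{Results}

We first state the main result in its simplest case. Call the pair \emph{$\epsilon$-isolated} if no other pair of degree $k$, including pairs of persistence zero, lies at $\ell^\infty$ distance less than $\epsilon$ from $(b,d)$. Let $\phi$ be a representative cocycle of the pair (Section~\ref{subsec:pv}), and put
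\begin{equation}\label{eq:F}
  F_\epsilon=\{z\in C_{k+1}(X)\mid \hat r(z)<d+\epsilon,\ \ \hat r(\partial z)<b+\epsilon,\ \ \phi(\partial z)=1\}.
\end{equation}
The level of a chain means the largest level of a simplex in it.

\begin{theorem}\label{thm:intro}
Let $X$ be any finite simplicial complex, let $k\ge0$, and use $\Z/2\Z$ coefficients. Suppose that the pair is $\epsilon$-isolated. Then every filtration $q$ with $\|\hat q-\hat r\|_\infty<\epsilon/2$ has exactly one pair at distance less than $\epsilon/2$ from $(b,d)$. For a $(k+1)$-simplex $\omega$, the following are equivalent.
\begin{enumerate}
\item For every such $q$, $\omega$ lies in every persistent volume of that pair.
\item For every such $q$ and all positive weights on the simplices, $\omega$ lies in every persistent volume of that pair of least weight.
\item $\omega$ lies in every element of $F_\epsilon$.
\end{enumerate}
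\end{theorem}

This follows from Theorem~\ref{thm:main}, which holds over every field and needs no isolation. It identifies $F_\epsilon$ with the affine hull of the persistent volumes that continue the pair under noise. A version with the death simplex fixed gives the same meaning to the feasible set of Obayashi's optimization problem in every degree. Condition 3 can be decided for all $\omega$ and all $\epsilon$ together in cubic time.

In codimension one the optimal volume does not depend on the weights, and Theorem~\ref{thm:codim1} strengthens \eqref{eq:obayashi} directly. No embedding is needed, and the intersection is attained by a single perturbation. Moreover, the order condition can be dropped \emph{if and only if} $\epsilon\le g$, for an explicit number $g$. For injective $\hat r$, this number is the difference between the death times of the pair and of its parent in the persistence tree. Proposition~\ref{prop:points} gives a one-sided version for changing triangulations.

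For general complexes, Theorem~\ref{thm:intro} quantifies over all weights. Theorem~\ref{thm:hard} explains why: with unit weights only, condition 2 is $\Pi_2^p$-complete.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:codim1} treats codimension one. Section~\ref{sec:hard} proves the hardness result. Sections~\ref{sec:algorithm} and \ref{sec:examples} give the algorithm and examples, and Section~\ref{sec:conclusion} concludes.

\section{Persistent homology, persistent volumes, and cocycles}\label{sec:prelim}

Let $X$ be a simplicial complex with $N$ simplices, $\Bbbk$ a field, and $k\ge0$. Write $C=C_{k+1}(X;\Bbbk)$, and write $\sigma^*(c)$ for the coefficient of a simplex $\sigma$ in a chain $c$. Over $\Z/2\Z$ we identify a chain with its support.

\subsection{Orders with levels}

Following \cite{sv}, an \emph{order with levels} $q=(\hat q,\prec_q)$ consists of a total order on $X$ in which faces precede cofaces, and a function $\hat q:X\to\R$ that is nondecreasing along this order. For a chain $c\ne0$, let $\tp_q c$ be the last simplex of its support, and put $\hat q(c)=\hat q(\tp_q c)$. We set $\hat q(0)=-\infty$.

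Let $D_k(q)$ be the set of finite pairs $(\tau,\omega)$ of birth and death simplices in degree $k$, including those with $\hat q(\tau)=\hat q(\omega)$. We use the standard output of matrix reduction.

\begin{theoremext}[\cite{elz,zc,cem}]\label{thm:reduction}
There is a basis $(v_\omega)$ of $C$, indexed by the $(k+1)$-simplices, such that $\tp_q v_\omega=\omega$ and the nonzero chains $\partial v_\omega$ have distinct tops. Moreover,
\[
D_k(q)=\{(\tp_q\partial v_\omega,\omega)\mid \partial v_\omega\ne0\}.
\]
\end{theoremext}

Distinct tops cannot cancel. Hence $\tp_q z$ is the last of the tops of the $v_\omega$ occurring in the expansion of $z$, and the same holds for the boundaries. In particular,
\begin{equation}\label{eq:occurs}
  \hat q(v_\omega)\le\hat q(z)\quad\text{and}\quad \hat q(\partial v_\omega)\le\hat q(\partial z)\qquad\text{if $v_\omega$ occurs in $z$.}
\end{equation}
Since $v_\omega$ occurs in every chain with top $\omega$, we also obtain the following.

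\begin{fact}\label{fact:pair}
We have $(\tau,\omega)\in D_k(q)$ if and only if some chain with top $\omega$ has its boundary supported on simplices $\preceq_q\tau$, and no chain with top $\omega$ has its boundary supported on simplices $\prec_q\tau$.
\end{fact}

\subsection{Persistent volumes and representative cocycles}\label{subsec:pv}

A \emph{persistent volume} of $(\tau,\omega)\in D_k(q)$ is a chain $z$ with $\tp_q z=\omega$ and $\tp_q\partial z=\tau$. Given positive weights $w$ on the $(k+1)$-simplices, it is \emph{$w$-optimal} if its support has least total weight. An \emph{optimal volume} is the case $w\equiv1$. The definition in \cite{voc} also excludes simplices preceding $\tau$. Deleting these from $z$ leaves a persistent volume, so the minimizers are the same; see also \cite[Theorem 6]{hnz}.

A \emph{representative cocycle} of $(\tau,\omega)$ is a $k$-cochain $\phi$ such that
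\[
 \phi(\tau')=0\ \ (\tau'\prec_q\tau),\qquad \phi(\partial\omega')=0\ \ (\omega'\prec_q\omega),\qquad \phi(\partial\omega)=1 .
\]
One exists because, by Fact~\ref{fact:pair}, $\partial\omega$ is not in the span of these $\tau'$ and $\partial\omega'$. Such cochains are the usual representatives in persistent cohomology \cite{dmv}.

From now on we fix an order with levels $r$, a pair $(\tau_0,\omega_0)\in D_k(r)$, a representative cocycle $\phi$ of it, and $\epsilon>0$. We write
\[
 b=\hat r(\tau_0),\qquad d=\hat r(\omega_0),\qquad \delta=\epsilon/2,\qquad \lambda=\phi\circ\partial .
\]
We also fix a persistent volume $z_0$ of the pair with $\omega_0^*(z_0)=1$, so that $\lambda(z_0)=1$. For $z\in C$, put
\[
 S(z)=\{\tau\in\supp\partial z\mid\tau\succeq_r\tau_0\},\qquad
 T(z)=\{\omega\in\supp z\mid\omega\succeq_r\omega_0\}.
\]
The definition of $\phi$ gives
\begin{equation}\label{eq:detect}
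  \lambda(z)\ne0\quad\Longrightarrow\quad S(z)\ne\emptyset\ \text{ and }\ T(z)\ne\emptyset .
\end{equation}
It also gives $\lambda(z)=\omega_0^*(z)$ whenever $T(z)\subseteq\{\omega_0\}$.

\section{Stable cores for the PH of any degree}\label{sec:main}

Without the order condition, a pair cannot be followed by its death simplex. We follow it by its cocycle instead.

\begin{definition}
Let $\Ball_\epsilon$ be the set of all orders with levels $q$ such that $\|\hat q-\hat r\|_\infty<\delta$. A pair $(\tau,\omega)\in D_k(q)$ is \emph{near} if $|\hat q(\tau)-b|<\delta$ and $|\hat q(\omega)-d|<\delta$. Let $\PV(q)$ be the set of persistent volumes $z$ of near pairs of $q$ that satisfy $\lambda(z)=1$.
\end{definition}

\begin{definition}
The \emph{stable core} $\SC_\epsilon$ is the set of $(k+1)$-simplices whose coefficient is a nonzero constant on the affine space $F_\epsilon$ of \eqref{eq:F}.
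\end{definition}

For comparison with \cite{sv}, let $\Req_\epsilon\subseteq\mathcal{R}_\epsilon$ consist of those $q\in\Ball_\epsilon$ in which $\omega_0$ has exactly the same predecessors as in $r$. Put
\[
 F^0_\epsilon=\{z\in C\mid \tp_r z=\omega_0,\ \ \omega_0^*(z)=1,\ \ \hat r(\partial z)<b+\epsilon\}\subseteq F_\epsilon .
\]
This is the feasible set of Obayashi's optimization problem, except that we also allow simplices $\omega\ne\omega_0$ of level below $b+\epsilon$. Those do not enter the constraints and never occur in a minimizer.

The following is the main theorem. We write $\aff$ for the affine hull.

\begin{theorem}\label{thm:main}
For all $X$, $k$, $\Bbbk$, $r$, $(\tau_0,\omega_0)$, $\phi$, and $\epsilon$ as above, the following hold.
\begin{enumerate}
\item[(a)] $\PV(q)\ne\emptyset$ for every $q\in\Ball_\epsilon$.
\item[(b)] $F_\epsilon=\aff\bigcup_{q\in\Ball_\epsilon}\PV(q)$.
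\item[(c)] If the pair is $\epsilon$-isolated, then $F_\epsilon$ does not depend on $\phi$. Each $q\in\Ball_\epsilon$ then has exactly one near pair, and every persistent volume of that pair has a scalar multiple in $\PV(q)$.
\item[(d)] For $q\in\Req_\epsilon$, $\omega_0$ is a death simplex. If $\PV^0(q)$ is the set of persistent volumes $z$ of its pair with $\omega_0^*(z)=1$, then $F^0_\epsilon=\aff\bigcup_{q\in\Req_\epsilon}\PV^0(q)$.
\end{enumerate}
\end{theorem}

By (b), any linear function of the volume or of its boundary is unaffected by noise exactly when it is constant on $F_\epsilon$. Applying this to a single coefficient gives the next statement, which together with (c) proves Theorem~\ref{thm:intro}.

\begin{cor}\label{cor:core}
Let $\Bbbk=\Z/2\Z$. Then
\[
 \SC_\epsilon=\bigcap_{q\in\Ball_\epsilon}\ \bigcap_{z\in\PV(q)}z .
\]
If the pair is $\epsilon$-isolated, $\SC_\epsilon$ is also the intersection of the $w$-optimal volumes of the near pair, over all $q\in\Ball_\epsilon$ and all $w$.
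\end{cor}

\begin{proof}
The set $\{z\mid\omega^*(z)=1\}$ is affine, so (b) gives the formula. In the isolated case, $\PV(q)$ consists of all persistent volumes of the near pair. If one of them avoids $\omega$, give $\omega$ weight $N$ and the other simplices weight $1$. Then all $w$-optimal volumes avoid $\omega$.
\end{proof}

The difficulty in (b) is that an element of $F_\epsilon$ need not be a persistent volume for any perturbation (Section~\ref{subsec:path}). We single out a class of elements that are. For $z\in C$, define the linear subspaces
\[
 V(z)=\{y\in C\mid S(y)\subseteq S(z),\ T(y)\subseteq T(z)\},\qquad V_0(z)=V(z)\cap\ker\lambda .
\]

\begin{definition}
A chain $z$ with $\lambda(z)=1$ is \emph{pinned} at $(s,t)\in S(z)\times T(z)$ if $s^*(\partial y)=0$ and $t^*(y)=0$ for all $y\in V_0(z)$.
\end{definition}

The theorem rests on two claims, proved in the next two subsections.

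\begin{claim}\label{claim:realize}
If $z\in F_\epsilon$ is pinned at $(s,t)$, there is $q\in\Ball_\epsilon$ for which $(s,t)$ is a near pair with persistent volume $z$. If $T(z)=\{\omega_0\}$, we can take $q\in\Req_\epsilon$.
\end{claim}

\begin{claim}\label{claim:span}
Every $z\in F_\epsilon$ is an affine combination of pinned chains in $V(z)\cap F_\epsilon$.
\end{claim}

\subsection{Proof of Claim~\ref{claim:realize}}

We lower the chain together with its faces and raise everything else. Perturbations of this kind are also used in \cite{sv,fv}.

Choose $0\le\eta<\delta$ with $\hat r(z)\le d+2\eta$ and $\hat r(\partial z)\le b+2\eta$. Let $A\subseteq B$ be the subcomplexes generated by $\supp\partial z$ and $\supp z$, and define
\[
 f(\sigma)=\begin{cases}
   \min\{\hat r(\sigma),b\}&\sigma\in A,\\
   \min\{\hat r(\sigma),d\}&\sigma\in B\setminus A,\\
   \hat r(\sigma)&\sigma\notin B.
 \end{cases}
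\]
Since $b\le d$, the function $f$ does not decrease from a face to a coface. Also $\hat r-2\eta\le f\le\hat r$, so $\hat q=f+\eta$ satisfies $\|\hat q-\hat r\|_\infty\le\eta<\delta$.

Divide the $k$-simplices into three groups: those $\prec_r\tau_0$, those in $S(z)$, and the rest. On these groups we have $f\le b$, $f=b$, and $f\ge b$, respectively. Likewise, divide the $(k+1)$-simplices into those $\prec_r\omega_0$, those in $T(z)$, and the rest. On these we have $f\le d$, $f=d$, and $f\ge d$.

Define $\prec_q$ by sorting first by $f$ and then by dimension. Break the remaining ties so that the groups appear in the listed order, with $s$ last in $S(z)$ and $t$ last in $T(z)$. Then $q\in\Ball_\epsilon$, and among the simplices of dimension $k$ and $k+1$, respectively,
\begin{equation}\label{eq:segments}
 \{\tau\preceq_q s\}=\{\tau\prec_r\tau_0\}\cup S(z),\qquad
 \{\omega\preceq_q t\}=\{\omega\prec_r\omega_0\}\cup T(z).
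\end{equation}

If $T(z)=\{\omega_0\}$, we sort only the subcomplex $Y=\{\sigma\prec_r\omega_0\}$ in this way, and append the other simplices in the order $\prec_r$. This is an order with levels, because $f\le d$ on $Y$ and $f=\hat r\ge d$ outside $Y$. It lies in $\Req_\epsilon$. It still satisfies \eqref{eq:segments}, because $Y$ contains the first two groups of $k$-simplices.

By \eqref{eq:segments}, $\tp_q z=t$ and $\tp_q\partial z=s$. Suppose that a chain $y$ has top $t$ and has its boundary supported strictly before $s$. Then $y\in V(z)$ by \eqref{eq:segments}, so $y-\lambda(y)z\in V_0(z)$. As $z$ is pinned,
\[
 0=s^*(\partial y)=\lambda(y)\,s^*(\partial z),\qquad t^*(y)=\lambda(y)\,t^*(z).
\]
The first equation gives $\lambda(y)=0$, and the second then gives $t^*(y)=0$, a contradiction. By Fact~\ref{fact:pair}, $(s,t)\in D_k(q)$. Its levels are $(b+\eta,d+\eta)$, so it is near.\qed

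\medskip
Adding a tiny increasing sequence along $\prec_q$ makes $\hat q$ injective. Thus Theorem~\ref{thm:main} is also true if only injective perturbations are admitted.

\subsection{Proof of Claim~\ref{claim:span}}

The argument adapts the classical elimination for vectors of minimal support \cite{rockafellar}. Every $x\in V(z)$ with $\lambda(x)=1$ lies in $F_\epsilon$. It is enough to write $z$ as a \emph{linear} combination of pinned chains in $V(z)$, since applying $\lambda$ then shows that the coefficients sum to $1$.

Suppose this is impossible. Then some linear functional $\mu$ vanishes on all pinned chains in $V(z)$ and has $\mu(z)\ne0$. Among all $x\in V(z)$ with $\lambda(x)=1$ and $\mu(x)\ne0$, choose one that minimizes $|S(x)|+|T(x)|$. We show that $x$ is pinned, which is a contradiction.

Call the functionals $\tau^*\circ\partial$ for $\tau\in S(x)$, and $\omega^*$ for $\omega\in T(x)$, the \emph{coordinates}. Let $y\in V_0(x)$, and let $\pi$ be a coordinate with $\pi(y)\ne0$. The chain $x'=x-\frac{\pi(x)}{\pi(y)}y$ lies in $V(x)$ and satisfies $\lambda(x')=1$ and $\pi(x')=0$. By minimality $\mu(x')=0$, that is,
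\begin{equation}\label{eq:elimination}
  \pi(y)\,\mu(x)=\pi(x)\,\mu(y).
\end{equation}
In particular $\mu(y)\ne0$. Hence all coordinates vanish on $V_0(x)\cap\ker\mu$.

If $\mu$ vanishes on $V_0(x)$, put $y_0=0$. Otherwise choose $y_0\in V_0(x)$ with $\mu(y_0)=\mu(x)$. In both cases
\[
  V_0(x)=\Bbbk y_0+(V_0(x)\cap\ker\mu),
\]
and by \eqref{eq:elimination} every coordinate satisfies $\pi(y_0)\in\{0,\pi(x)\}$.

Since $\lambda(x-y_0)=1$, \eqref{eq:detect} provides $s\in S(x-y_0)\subseteq S(x)$ and $t\in T(x-y_0)\subseteq T(x)$. The two corresponding coordinates satisfy $\pi(y_0)\ne\pi(x)$. They therefore vanish at $y_0$, and hence on all of $V_0(x)$. Thus $x$ is pinned at $(s,t)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

(a) Expand $z_0$ in the basis of Theorem~\ref{thm:reduction} for $q$. Since $\lambda(z_0)=1$, some $v_\omega$ in the expansion has $\lambda(v_\omega)\ne0$. Then $\partial v_\omega\ne0$, so $v_\omega$ is a persistent volume of a pair of $q$. By \eqref{eq:occurs},
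\[
 \hat q(v_\omega)\le\hat q(z_0)<d+\delta,\qquad \hat q(\partial v_\omega)\le\hat q(\partial z_0)<b+\delta .
\]
By \eqref{eq:detect}, $\hat r(v_\omega)\ge d$ and $\hat r(\partial v_\omega)\ge b$. Hence $\hat q(v_\omega)>d-\delta$ and $\hat q(\partial v_\omega)>b-\delta$. The pair is near, and $v_\omega/\lambda(v_\omega)\in\PV(q)$.

(b) Every persistent volume of a near pair lies in the subspace
\begin{equation}\label{eq:W}
  W=\{z\in C\mid\hat r(z)<d+\epsilon,\ \ \hat r(\partial z)<b+\epsilon\}.
\end{equation}
Thus $\PV(q)\subseteq F_\epsilon$, which gives one inclusion. Claims~\ref{claim:realize} and \ref{claim:span} give the other.

(c) Now let $(v_\sigma)$ be the basis for $r$, scaled so that $\omega_0^*(v_{\omega_0})=1$. By \eqref{eq:occurs}, $W$ is spanned by the $v_\sigma$ that it contains. By isolation, each of these other than $v_{\omega_0}$ satisfies
\begin{equation}\label{eq:far}
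  \hat r(v_\sigma)\le d-\epsilon\quad\text{or}\quad\hat r(\partial v_\sigma)\le b-\epsilon .
\end{equation}
By \eqref{eq:detect}, $\lambda$ vanishes on these vectors. So on $W$ the functional $\lambda$ is the coefficient of $v_{\omega_0}$, and $F_\epsilon$ does not depend on $\phi$.

Let $(\tau,\omega)$ be a near pair of $q$, with representative cocycle $\psi$. A vector satisfying \eqref{eq:far} has $\hat q(v_\sigma)<d-\delta<\hat q(\omega)$ or $\hat q(\partial v_\sigma)<b-\delta<\hat q(\tau)$. In either case $\psi(\partial v_\sigma)=0$. Therefore $\psi\circ\partial=c\lambda$ on $W$ for a scalar $c$. Any persistent volume $z$ of $(\tau,\omega)$ lies in $W$ and has $\psi(\partial z)\ne0$. Hence $c\ne0$ and $\lambda(z)\ne0$.

If there were another near pair with an earlier death simplex, its persistent volumes would have $\lambda\ne0$ but $\psi\circ\partial=0$. This is impossible, so the near pair given by (a) is unique.

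(d) For $q\in\Req_\epsilon$, the chains with top $\omega_0$ are the same for $q$ and for $r$. None of them is a cycle, so $\omega_0$ is a death simplex of $q$. By Fact~\ref{fact:pair}, each $z\in\PV^0(q)$ has $\hat q(\partial z)\le\hat q(\partial z_0)<b+\delta$, and so $z\in F^0_\epsilon$.

Conversely, let $z\in F^0_\epsilon$. The pinned chains $x$ supplied by Claim~\ref{claim:span} have $T(x)=\{\omega_0\}$. By Claim~\ref{claim:realize}, each lies in $\PV^0(q)$ for some $q\in\Req_\epsilon$.\qed

\section{Stable volumes without the order condition}\label{sec:codim1}

This section assumes the following condition. It covers the setting of \eqref{eq:obayashi} and all triangulated $(k+1)$-manifolds, including the tori used for periodic data.

\begin{cond}\label{cond:two}
The field is $\Z/2\Z$, and each $k$-simplex is a face of at most two $(k+1)$-simplices.
\end{cond}

\subsection{Dual graph and the death gap}

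The vertices of the dual graph are the $(k+1)$-simplices and one extra vertex $\omega_\infty$, which is last in every order and has level $+\infty$. Each $k$-simplex is an edge joining its two cofaces, with $\omega_\infty$ replacing any missing coface. A chain $z$ is then a set of vertices not containing $\omega_\infty$, and $\partial z$ is the set of edges with exactly one end in $z$.

We write $K(\succ_q\tau,\omega)$ for the set of vertices that can be reached from $\omega$ by edges $\succ_q\tau$, and similarly for other conditions on edges. The boundary of a chain avoids a set $E$ of edges exactly when the chain is a union of components of the spanning subgraph with edge set $E$. Fact~\ref{fact:pair} therefore takes the following known form \cite{voc,sv,hnz}.

\begin{fact}\label{fact:graph}
We have $(\tau,\omega)\in D_k(q)$ if and only if $\omega$ is the last vertex of $K(\succ_q\tau,\omega)$ but not of $K(\succeq_q\tau,\omega)$. In this case $\OV(q,\omega)=K(\succ_q\tau,\omega)$ is a persistent volume contained in all the others. It is the unique $w$-optimal volume for every $w$.
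\end{fact}

In the same way, the smallest element of $F^0_\epsilon$ is
\[
  \SV_\epsilon=K(\hat r\ge b+\epsilon,\omega_0)\subseteq\OV(r,\omega_0),
\]
which is the stable volume of \cite{sv}.

\begin{definition}
The \emph{death gap} of the pair is
\[
  g=\max\{\hat r(\omega)\mid\omega\in K(\hat r\ge b,\omega_0)\}-d\ \in[0,\infty].
\]
\end{definition}

For injective $\hat r$, the maximum is attained at the parent of $\omega_0$ in the persistence tree of \cite{schweinhart,voc}.

\begin{theorem}\label{thm:codim1}
Under Condition~\ref{cond:two}, the following hold for every pair and every $\epsilon>0$.
\begin{enumerate}
\item[(a)] For $q\in\Ball_\epsilon$, the optimal volume of a near pair either contains $\SV_\epsilon$ or is disjoint from it. For some $q\in\Req_\epsilon$, the pair with death simplex $\omega_0$ is near and $\OV(q,\omega_0)=\SV_\epsilon$.
\item[(b)] If $\epsilon\le g$, every $q\in\Ball_\epsilon$ has a near pair whose optimal volume contains $\omega_0$. Let $\OV(q)$ be the smallest such volume. Then
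\[
  \SV_\epsilon=\bigcap_{q\in\Ball_\epsilon}\OV(q).
\]
\item[(c)] If $\epsilon>g$, there is $q\in\Ball_\epsilon$ for which the optimal volumes of all near pairs are disjoint from $\SV_\epsilon$. If $\hat r$ is injective, they are disjoint from the whole of $\OV(r,\omega_0)$.
\end{enumerate}
\end{theorem}

Thus the sense in which a volume must be ``large'' is $g\ge\epsilon$. By (c), no other rule for choosing a near pair can improve this threshold. For an $\epsilon$-isolated pair, the theorem gives $\SC_\epsilon=\SV_\epsilon$ if $\epsilon\le g$, and $\SC_\epsilon=\emptyset$ otherwise.

Formula \eqref{eq:obayashi} is recovered as follows. For $q\in\mathcal{R}_\epsilon$ we have $\tp_q z_0=\omega_0$, so $\hat q(\partial\OV(q,\omega_0))\le\hat q(\partial z_0)<b+\delta$. The boundary of $\OV(q,\omega_0)$ thus has no edge with $\hat r\ge b+\epsilon$, and $\OV(q,\omega_0)\supseteq\SV_\epsilon$. By (a), equality holds for some $q$.

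\subsection{Proof of Theorem~\ref{thm:codim1}}

(a) The optimal volume of a near pair lies in the space $W$ of \eqref{eq:W}. It is therefore a union of components for the edges with $\hat r\ge b+\epsilon$, which proves the first statement.

Put $z=\SV_\epsilon$. Then $z\in F^0_\epsilon$ and $T(z)=\{\omega_0\}$. By Fact~\ref{fact:graph}, there is a path of edges $\succeq_r\tau_0$ from $\omega_0$ to a vertex $\omega_1\succ_r\omega_0$. Let $s\in S(z)$ be the edge by which the path leaves $z$ for the last time.

Take $y\in V_0(z)$. It contains neither $\omega_0$ nor $\omega_1$. The edges $\succeq_r\tau_0$ outside $\partial z$ do not belong to $\partial y$. Such edges connect one end of $s$ to $\omega_0$ within $z$, and the other end to $\omega_1$ along the path. So neither end of $s$ lies in $y$, and $z$ is pinned at $(s,\omega_0)$.

Claim~\ref{claim:realize} gives $q\in\Req_\epsilon$ for which $z$ is a persistent volume of the near pair $(s,\omega_0)$. The optimal volume of this pair is contained in $z$ and contains $\omega_0$. By the first statement it equals $z$.

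(b) Let $K=K(\hat q\ge b+\delta,\omega_0)$, and let $\omega$ be its last vertex for $q$. The edges used have $\hat r>b$, so $K\subseteq\OV(r,\omega_0)$ and $\hat r(\omega)\le d$. Therefore
\[
  d-\delta<\hat q(\omega_0)\le\hat q(\omega)<d+\delta .
\]
The larger component $K(\hat q>b-\delta,\omega)$ contains $K(\hat r\ge b,\omega_0)$. It thus contains a vertex with $\hat r=d+g\ge d+\epsilon$, and this vertex comes after $\omega$ in $q$.

Add the edges in decreasing order of $q$. Then $\omega$ ceases to be last in its component at an edge $\tau$ with $b-\delta<\hat q(\tau)<b+\delta$. By Fact~\ref{fact:graph}, $(\tau,\omega)$ is a near pair, and its optimal volume contains $K\ni\omega_0$. The optimal volumes containing $\omega_0$ have the form $K(\succ_q\tau',\omega_0)$, so they are nested and $\OV(q)$ is well defined. The formula follows from (a).

(c) Choose $\eta\in(g/2,\delta)$ so close to $\delta$ that $\hat r$ takes no value in $(b-\delta+\eta,b)$ or $(d-\delta+\eta,d)$. Put $\hat q=\hat r+\eta$ on $\omega_0$ and its cofaces, and $\hat q=\hat r-\eta$ elsewhere. Sort by $\hat q$, breaking ties by $\prec_r$. Then $q\in\Ball_\epsilon$, and the two orders agree on the edges of the dual graph. Since $2\eta>g$, the vertex $\omega_0$ is last for $q$ in $K_*=K(\hat r\ge b,\omega_0)$.

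Let $(\tau,\omega)$ be a near pair. Then $\hat r(\tau)>b-\delta+\eta$, so $\hat r(\tau)\ge b$. If $\omega_0\in\OV(q,\omega)$, then $K(\succeq_q\tau,\omega)\subseteq K_*$. In that case $\omega=\omega_0$, and $\omega$ is last in $K(\succeq_q\tau,\omega)$, contrary to Fact~\ref{fact:graph}. So $\OV(q,\omega)$ avoids $\omega_0$, and by (a) it avoids $\SV_\epsilon$.

Suppose that $\hat r$ is injective. Then $\tau\succeq_r\tau_0$. Since $\omega\ne\omega_0$, we have $\hat r(\omega)>d-\delta+\eta$, and hence $\hat r(\omega)>d$. It follows that $K(\succ_r\tau_0,\omega)$ is a component different from $\OV(r,\omega_0)$. This component contains $\OV(q,\omega)$.\qed

\subsection{Changing the triangulation}

The proof of (b) also applies when the points move. Let $P,Q\subset\R^n$, $n\ge2$, be finite sets in general position that affinely span $\R^n$. Let $r$ and $q$ be the alpha filtrations on their respective Delaunay triangulations, with radii as levels, and let $k=n-1$. Write $h_P$ for the distance to $P$. For a set $K$ of dual vertices, let $|K|$ be the union of its closed cells, where $\omega_\infty$ is the closure of the exterior of the convex hull.

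\begin{prop}\label{prop:points}
Suppose that $\epsilon\le\min\{g,d-b\}$ and that the Hausdorff distance between $P$ and $Q$ is $\rho<\epsilon/2$. Then $q$ has a pair $(\tau,\omega)$ with levels within $\rho$ of $(b,d)$ such that
\[
  |\SV_\epsilon|\cap\{h_P\ge b+\epsilon\}\ \subseteq\ |\OV(q,\omega)| .
\]
\end{prop}

\begin{proof}
For $a\ge0$, the alpha complex $\{\hat r\le a\}$ is a deformation retract of $\{h_P\le a\}$ \cite{edelsbrunner}. By Alexander duality, the inclusion of their complements is a bijection on components. So the components of $\{h_P>a\}$ are the sets $|K|\cap\{h_P>a\}$, where $K=K(\hat r>a,\omega')$ and $\hat r(\omega')>a$. Increasing $a$ shows that the supremum of $h_P$ on such a component is $\max_K\hat r$. The same holds for $Q$, and $|h_P-h_Q|\le\rho$.

Take $a\in(b+2\rho,b+\epsilon)$ with $\SV_\epsilon=K(\hat r>a,\omega_0)$. Since $a<d$, the set $U=|\SV_\epsilon|\cap\{h_P>a\}$ is connected and $\sup_U h_P=d$. It lies in a component $U'$ of $\{h_Q>b+\rho\}$. In turn, $U'$ lies in the component of $\{h_P>b\}$ that corresponds to $K(\hat r>b,\omega_0)$, where $h_P\le d$. Hence $\sup_{U'}h_Q$ is within $\rho$ of $d$.

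Let $K'$ be the dual component for $Q$ that corresponds to $U'$, and let $\omega$ be its last vertex. Then $|\hat q(\omega)-d|\le\rho$. The dual graph is connected, so Fact~\ref{fact:graph} gives a pair $(\tau,\omega)$ with $\hat q(\tau)\le b+\rho$ and $K'\subseteq\OV(q,\omega)$. This proves the inclusion.

It remains to show $\hat q(\tau)\ge b-\rho$. Let $U''$ be the component of $\{h_Q>\hat q(\tau)\}$ containing $U'$. It corresponds to a subset of $\OV(q,\omega)$, so $h_Q\le d+\rho$ on $U''$. Suppose that $\hat q(\tau)+\rho<b$. Then $U''$ contains the component of $\{h_P>\hat q(\tau)+\rho\}$ through $U$, on which $\sup h_P\ge d+g$. This gives $\sup_{U''}h_Q\ge d+g-\rho>d+\rho$, a contradiction.
\end{proof}

\section{Limitation for unweighted optimal volumes}\label{sec:hard}

One might hope to describe the right side of \eqref{eq:obayashi} on general complexes by some other optimization problem. The following theorem is an obstruction. The field is $\Z/2\Z$.

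\begin{theorem}\label{thm:hard}
The following problem is $\Pi_2^p$-complete. The input is a $2$-dimensional complex, an order $r$ with integer levels, a pair $(\tau_0,\omega_0)\in D_1(r)$ in which $\omega_0$ is the only simplex of largest level, and a triangle $\omega_*$. The question is whether, for every $q\in\Ball_1$, every optimal volume with death simplex $\omega_0$ contains $\omega_*$.
\end{theorem}

For these inputs the pair is $1$-isolated and the order condition holds automatically. Unless the polynomial hierarchy collapses, the intersection therefore cannot be found by solving polynomially many integer programs of polynomial size.

We reduce from the covering radius problem for linear codes.

\begin{theoremext}[McLoughlin \cite{mcloughlin}]
Given a binary $p\times m$ matrix $H$ and an integer $0\le\ell\le m$, it is $\Pi_2^p$-complete to decide whether every $\xi\in(\Z/2\Z)^p$ equals $Hy$ for some $y$ with $\|y\|_0\le\ell$.
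\end{theoremext}

The device of encoding a matrix by spheres with holes is due to Chen and Freedman \cite{cf}. It was applied to optimal volumes in \cite{hnz}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The total orders occurring in $\Ball_1$ are exactly the face-respecting orders along which $\hat r$ is nondecreasing. The question asks whether, for every such order and every persistent volume avoiding $\omega_*$, there exists a smaller persistent volume. So the problem lies in $\Pi_2^p$.

\emph{Construction.} Given $H$ and $\ell$, put $M=2\ell+2$. Take disjoint circles $\alpha_i,\beta_i,\gamma_i$ $(1\le i\le p)$ with three edges each. Attach the following \emph{sheets}. Each is a triangulated sphere with one hole glued to each circle in its boundary.
\[
\begin{array}{l|l|l}
 \text{sheet}&\text{boundary}&\text{cost}\\ \hline
 Z_0&\sum_i(\beta_i+\gamma_i)&1\\
 Z_*&\sum_i\gamma_i&Mp-2\ell-1\\
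 Y_j\ (1\le j\le m)&\sum_iH_{ij}(\alpha_i+\beta_i)&2\\
 U_i\ (1\le i\le p)&\alpha_i+\beta_i+\gamma_i&M\\
 U_i'\ (1\le i\le p)&\gamma_i&M
\end{array}
\]
The holes are made by removing disjoint triangles, no two of which are joined by an edge. The union is then a simplicial complex.

Subdividing a triangle at an interior point adds two triangles. We can therefore give each sheet of cost $c$ either $Lc$ or $Lc+1$ triangles, where $L$ is polynomially bounded and exceeds the number of sheets. Among sums of sheets, a smaller total cost then implies fewer triangles.

Choose triangles $\omega_0\in Z_0$ and $\omega_*\in Z_*$. Give level $0$ to the vertices, level $1$ to the edges of all $\alpha_i$ and $\beta_i$, level $3$ to $\omega_0$, and level $2$ to everything else. Let $\prec_r$ be any compatible order.

\emph{Persistent volumes.} Consider a chain that contains $\omega_0$ and has no edge of level $2$ in its boundary. It must be a sum of whole sheets,
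\[
 z=Z_0+aZ_*+\sum_jy_jY_j+\sum_i(u_iU_i+u_i'U_i').
\]
The circles $\gamma_i$ cancel exactly when $u_i'=1+a+u_i$ for all $i$. In that case
\[
 \partial z=c_\xi:=\sum_i\bigl(\xi_i\alpha_i+(1+\xi_i)\beta_i\bigr),\qquad \xi=Hy+u .
\]
Every $\xi$ occurs, and $c_\xi\ne0$. By Fact~\ref{fact:pair}, $\omega_0$ is a death simplex for each $q\in\Ball_1$. Its persistent volumes are the above chains with $\xi\in\Xi_q$, where $\Xi_q$ is the nonempty set of those $\xi$ for which $\tp_q c_\xi$ is earliest. Listing the edges of one $c_\xi$ before all other edges gives $\Xi_q=\{\xi\}$.

\emph{Costs.} We omit the cost of $Z_0$. If $a=0$, the cost is $Mp+2\|y\|_0$. Its minimum $Mp$ is attained for any $\xi$ by $y=0$ and $u=\xi$. If $a=1$, the cost is
\[
  Mp-2\ell-1+2\|y\|_0+2M\|u\|_0 .
\]
This is odd, so it differs from $Mp$. It is smaller than $Mp$ exactly when $u=0$ and $\|y\|_0\le\ell$.

Hence all optimal volumes for $q$ contain $\omega_*$ if some $\xi\in\Xi_q$ equals $Hy$ with $\|y\|_0\le\ell$, and none does otherwise. Since every singleton occurs as $\Xi_q$, the two problems have the same answer.
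\end{proof}

\section{Computation}\label{sec:algorithm}

\begin{prop}
The stable cores $\SC_\epsilon$ for all $\epsilon>0$ can be computed together with $O(N^3)$ field operations.
\end{prop}

\begin{proof}
A cocycle $\phi$ is found by solving one linear system. Give the functional $\tau^*\circ\partial$ the \emph{slack} $\hat r(\tau)-b$, and give $\omega^*$ the slack $\hat r(\omega)-d$. Let $\Lambda_\epsilon$ be the span of the functionals of slack at least $\epsilon$. Its common kernel is the space $W$ of \eqref{eq:W}.

The set $F_\epsilon=\{z\in W\mid\lambda(z)=1\}$ is nonempty, so it spans $W$. Thus $\omega^*$ has the constant value $c$ on $F_\epsilon$ if and only if $\omega^*-c\lambda\in\Lambda_\epsilon$. We test this as follows.
\begin{enumerate}
\item List $\lambda$, followed by the functionals of positive slack in decreasing order of slack.
\item By Gaussian elimination, discard each functional that depends on earlier ones.
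\item Express each $\omega^*$ in terms of the retained functionals, when this is possible.
\end{enumerate}
All functionals of positive slack vanish at $z_0$, whereas $\lambda(z_0)=1$. So $\lambda$ occurs in no dependency, and the retained functionals of slack at least $\epsilon$ form a basis of $\Lambda_\epsilon$. Therefore $\omega\in\SC_\epsilon$ exactly when the expression in step 3 exists, involves $\lambda$, and otherwise uses only functionals of slack at least $\epsilon$. The matrices have $O(N)$ rows and columns.
\end{proof}

\section{Examples}\label{sec:examples}

We use $\Z/2\Z$ coefficients throughout this section.

\subsection{A loop with two fillings}

Attach two triangulated discs $E_1,E_2$ to the inner circle of an annulus $A$. Give level $0$ to the vertices and level $2$ to the edges of the outer circle. Give level $6$ to one triangle $\omega_0$ of $E_1$, level $7$ to one triangle of $E_2$, and level $4$ to everything else. Condition~\ref{cond:two} fails along the inner circle.

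The pair $(2,6)$ of degree one is $\epsilon$-isolated for $\epsilon\le2$. For $\epsilon\le1$ we have $F_\epsilon=\{A+E_1\}$, so the whole volume is robust. For $1<\epsilon\le2$ we have $F_\epsilon=\{A+E_1,A+E_2\}$ and $\SC_\epsilon=A$. The annulus survives the noise although the death simplex does not.

\subsection{The affine hull is needed}\label{subsec:path}

Let $k=0$, and let $X$ be the path with vertices $x_0,x_1,x_2,x_3$. Give $x_0$ level $0$, the other vertices level $1$, the edge $\omega_0=x_0x_1$ level $3$, and the other edges level $2$. For the pair $(1,3)$, the space $F_1$ consists of the four chains containing $\omega_0$.

For $q\in\Ball_1$, the only persistent volume is the path from $x_0$ to the earliest of $x_1,x_2,x_3$. The fourth chain $x_0x_1+x_2x_3$ never occurs, but it is the sum of these three paths. So the affine hull in Theorem~\ref{thm:main} cannot be replaced by the union.

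\subsection{Comparison with previous work}

To motivate the order condition, \cite{sv} considers two adjacent simplices with almost equal levels. The smaller optimal volume consists of one of them and has no robust part. The larger consists of both and is unaffected when they are exchanged. Theorem~\ref{thm:codim1} accounts for both observations. The death gap of the smaller volume is the difference of the two levels, and that of the larger is infinite.

\section{Concluding remarks}\label{sec:conclusion}

We have described the effect of bounded noise on persistent volumes by one affine space, with no restriction on the complex, the degree, the field, or the order of the perturbed simplices. In codimension one, this sharpens Obayashi's theorem and settles when its order condition is needed. Unlike the statistical method \cite{bbw}, the stable core requires no sampling and gives a worst-case guarantee. It can, however, be empty where that method still yields useful frequencies.

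Two restrictions remain. For a pair that is not isolated, the stable core may depend on the cocycle used to follow it; Theorem~\ref{thm:main}(d) and Theorem~\ref{thm:codim1} involve no such choice. Also, our equalities, like \eqref{eq:obayashi}, allow arbitrary small changes of the levels. For noise that comes from moving points we have proved only an inclusion, and the exact robust region in that model is open.

\end{document}
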